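\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1.}\ }{\hfill $\Box$\par\medskip}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Var}{{\mathbb V}{\rm ar}}
\newcommand{\Cov}{{\mathbb C}{\rm ov}}
\newcommand{\Inf}{{\bf I}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Typical volatility and total influence\\ of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
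When the bits of a Boolean function are resampled at rate one, the expected number of changes of
its output in unit time is its total influence. The typical number can be far smaller. We show
that this gap can always be removed: a function which changes at most $k$ times with probability
$1-o(1)$ agrees, outside a set of probability $o(1)$, with a function of total influence at most
$(1+o(1))k$. There is no restriction on the growth of $k$ or on the bias of the bits, the constant
$1$ is optimal, and monotonicity and symmetries are preserved. The same conclusion holds if we only
know that the outputs at times $0$ and $s$ differ with probability at most $ks$ for a single
$s=o(k^{-3})$. This gives a test for total influence with $O(k^2)$ queries, independently of the
number of bits. We also prove a pathwise form of the OSSS inequality: a nondegenerate function with
revealment $\delta$ typically changes at least of order $1/\delta$ times. The main tool is a
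nonlinear extension of the Efron--Stein inequality.
\end{abstract}

\noindent{\em AMS Subject classification:\/} 60K99, 60J27, 60E15\\
\noindent{\em Key words and phrases:\/} Boolean function, volatility, influence, noise
sensitivity, revealment\\
\noindent{\em Short title:\/} Typical volatility and total influence

\section{Introduction}

Give $\Omega=\{0,1\}^m$ the product measure under which each bit equals $1$ with probability
$p\in(0,1)$. Let $\{X(t)\}_{t\ge0}$ be the stationary process in which the bits are resampled
independently at rate $1$. For a Boolean function $f:\Omega\to\{0,1\}$, let $C(f)$ be the number of
changes of $f(X(t))$ during $[0,1]$. For a sequence $\{f_n\}$, with $m=m_n$ and $p=p_n$ arbitrary,
we write $C_n=C(f_n)$. These variables were studied by Jonasson and Steif \cite{JS}, who call
$\{f_n\}$ {\em tame} if $\{C_n\}$ is tight and {\em volatile} if $C_n\to\infty$ in distribution.
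The sequence is {\em nondegenerate} if $\inf_n\Var(f_n)>0$.

\begin{definition}
The {\em total influence} of $u:\Omega\to\RR$ is
\[
\Inf(u)=\sum_{i=1}^m\E|u(\omega)-u(\omega^i)|,
\]
where $\omega^i$ is obtained from the random configuration $\omega$ by resampling bit $i$.
\end{definition}

It was observed in \cite{JS} that $\E[C(f)]=\Inf(f)$. The many known lower bounds on total
influence are therefore lower bounds on the mean of $C(f)$. The mean can however come from rare
bursts of changes, and a recurring question in \cite{JS} is when a large mean forces $C(f)$ itself
to be large.

One might try to delete the bursts by making $f$ constant on the rarely visited set where they
occur. The difficulty is that a rarely visited set can itself have an enormous total influence. An
example from \cite{JS}, at $p=1/2$, is the event of having at least $m/2+c_m\sqrt m$ ones, where
$c_m\to\infty$ slowly. Our first result says that the bursts can nevertheless always be removed,
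at essentially no cost.

\begin{definition}
We say that $g$ {\em respects} $f$ if $g$ is invariant under every permutation of the bits which
leaves $f$ invariant, and $g$ is increasing whenever $f$ is.
\end{definition}

\begin{theorem}\label{thm.main}
Let $f$ be a Boolean function, $M\ge1$ and $\theta\in(0,1]$. There is a Boolean function $g$ which
respects $f$ and satisfies
\[
\E[C(g)]\le(1+\theta)\,\E[C(f)\wedge M],
\qquad
\Pro(f\ne g)\le\frac{18}{\theta^2}\,\frac{\E[C(f)\wedge M]}{M}.
\]
\end{theorem}

Neither $m$ nor $p$ appears in these bounds. For sequences they read as follows.

\begin{corollary}\label{cor.seq}
Let $\{f_n\}$ be a sequence of Boolean functions and let $k_n\ge1$ be arbitrary.\\
(i). If $\Pro(C_n\le k_n)\to1$, then there are Boolean functions $g_n$ respecting $f_n$ with
$\Pro(f_n\ne g_n)\to0$ and $\Inf(g_n)\le(1+o(1))k_n$.\\
(ii). If $\{C_n/k_n\}$ is tight, then for every $\ep>0$ there are Boolean functions $g_n$
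respecting $f_n$ with $\Pro(f_n\ne g_n)\le\ep$ and $\Inf(g_n)=O(k_n)$.
\end{corollary}

\noindent
{\bf Remarks.} (i). The factor $1+o(1)$ is optimal. For parity at $p=1/2$, the variable $C(f)$ is
Poisson with mean $m/2$, and $\Pro(f\ne g)\le\ep$ forces $\Inf(g)\ge(1-2\ep)m/2$.\\
(ii). By Markov's inequality, $\Inf(g_n)=O(k_n)$ makes $\{C(g_n)/k_n\}$ tight. So, once
modifications on sets of arbitrarily small probability are allowed, the typical and the expected
number of changes have the same order.\\
(iii). A degenerate sequence is close to a constant, so these results say nothing about
exceptional times.

\medskip
Since $g$ respects $f$, lower bounds on total influence for symmetric or increasing functions
become lower bounds on the number of changes which actually occur.

\begin{corollary}\label{cor.transfer}
Fix a group of permutations of the bits. Let ${\mathcal F}$ be the class of all invariant Boolean
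functions, or of all increasing invariant Boolean functions. Suppose that $A\ge1$ and
$\Inf(g)\ge A\,\Var(g)$ for all $g\in{\mathcal F}$. Then every $f\in{\mathcal F}$ satisfies
\[
\Pro\Big(C(f)\ge\frac{A\,\Var(f)}{40}\Big)\ge\frac{\Var(f)}{40}.
\]
\end{corollary}

It was conjectured in \cite{JS} that a nondegenerate sequence of transitive functions with
$\E[C_n]\to\infty$ is not tame. Forsstr\"om disproved this for polynomially small $p_n$ \cite{F1}
and proved it for increasing functions when $p_n$ is bounded away from $0$ and $1$ \cite{F2}.
Long \cite{L} has recently obtained non-tameness results for transitive functions by Fourier
analysis. We claim no novelty for non-tameness itself. What the results above add is that the
rate in an influence inequality carries over, however fast it grows.

For a transitive group, Talagrand's inequality \cite{T} allows
$A=c\log m/\log\frac{2}{p(1-p)}$ with $c>0$ an absolute constant. For nondegenerate properties of
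graphs on $n$ vertices at $p=1/2$, the total influence is at least of order
$(\log n/\log\log n)^2$ \cite{KKLMS}. By Corollary \ref{cor.seq}(ii), $\{C_n/k_n\}$ is then not
tight for any $k_n$ of smaller order.

We next show that there is no need to watch the whole trajectory. Two times are enough. Write
\[
N_s(f)=\Pro\big(f(X(0))\ne f(X(s))\big)
\]
for the noise sensitivity of $f$. Clearly $N_s(f)/s\le\Inf(f)$, and the following is a converse.

\begin{theorem}\label{thm.noise}
There is an absolute constant $c_0$ such that for every Boolean function $f$ and all
$s,\theta\in(0,1]$ there is a Boolean function $g$ which respects $f$ and satisfies
\[
\Inf(g)\le(1+\theta)\frac{N_s(f)}{s},
\qquad
\Pro(f\ne g)\le\frac{c_0}{\theta^4}\,\frac{N_s(f)}{s^{2/3}}.
\]
\end{theorem}

This should be compared with Bourgain's theorem \cite{B} (see \cite{KO} for its sharp form), by
which a function at $p=1/2$ with $N_s(f)$ much smaller than $\sqrt s$ is close to a function of a
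number of bits depending only on $s$ and the error. Our hypothesis is stronger. In return we get
the optimal bound on the total influence, uniformly in $p$.

For surface area on the torus and in Gaussian space, converses of this kind are due to Kothari,
Nayyeri, O'Donnell and Wu \cite{KNOW} and to Neeman \cite{N}, who smooth the set and take a level
set. We use this step too, but on the cube it does not control the total influence: applied to a
threshold function of the number of ones, it returns another such function. As in those papers,
the converse yields a test.

\begin{corollary}\label{cor.test}
Let $k\ge1$ and $\ep,\theta\in(0,1)$. There is a nonadaptive randomized test which evaluates $f$ at
$O(k^2\ep^{-3}\theta^{-14})$ points and which, with probability at least $2/3$, accepts if
$\Inf(f)\le k$ and rejects if $\Pro(f\ne g)>\ep$ for every Boolean $g$ with
$\Inf(g)\le(1+\theta)k$. The implied constant is absolute.
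\end{corollary}

The exponent $2/3$ in Theorem \ref{thm.noise} cannot be replaced by anything below $1/2$. Indeed,
majority has $N_s(f)=O(\sqrt s)$ uniformly in $m$, while by Friedgut's junta theorem \cite{Fr} it is
not close to functions of bounded total influence. We have not been able to close this gap.

\begin{conjecture}
Theorem \ref{thm.noise} holds with $\sqrt s$ in place of $s^{2/3}$, with a constant depending only
on $\theta$.
\end{conjecture}

The probability in Corollary \ref{cor.transfer} cannot be taken close to $1$, since majority stays
constant throughout $[0,1]$ with probability bounded away from $0$. We now turn to a class of
functions where a lower bound does hold with high probability.

\begin{definition}
Consider a randomized algorithm which reads bits one at a time, each choice depending on the values
seen so far, until the value of $f$ is determined. Its {\em revealment} is the maximum over $i$ of
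the probability that bit $i$ is read.
\end{definition}

Suppose that $f$ has an algorithm with revealment $\delta$. The inequality of O'Donnell, Saks,
Schramm and Servedio \cite{OSSS} gives $\E[C(f)]\ge2\Var(f)/\delta$, which concerns only the mean.
The theorem of Schramm and Steif \cite{SS} gives decorrelation at times much larger than
$\sqrt\delta$, and so accounts for order $\delta^{-1/2}$ changes of a typical trajectory. We show
that the larger of these two orders is typical.

\begin{theorem}\label{thm.reveal}
If a nonconstant Boolean function $f$ has an algorithm with revealment $\delta$, then for all
$k\ge1$,
\[
\Pro(C(f)\le k)\le8\,\Var(f)^{-2/3}(\delta k)^{1/6}.
\]
In particular, if $\{f_n\}$ is nondegenerate with revealments $\delta_n\to0$, then
$\Pro(C_n>k_n)\to1$ whenever $k_n=o(1/\delta_n)$.
\end{theorem}

\noindent
{\bf Remarks.} (i). The power of $1/\delta_n$ cannot be improved. Benjamini, Schramm and Wilson
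\cite{BSW} constructed balanced functions at $p=1/2$ with $\delta=O(\sqrt{\log m/m})$. A pivotal bit
is always read, so for these functions $\E[C(f)]\le m\delta=O(\delta^{-1}\log(1/\delta))$.\\
(ii). Let $f_n$ indicate an open crossing between two opposite faces of $\{0,\ldots,n\}^d$ in bond
percolation, and let $\pi_p(r)$ be the probability that the origin is joined to distance $r$.
Exploring the clusters which meet a uniformly chosen parallel hyperplane has revealment at most
$(4/n)\sum_{r=0}^n\pi_p(r)$. Hence, in any dimension and for any $\{p_n\}$ making $\{f_n\}$
nondegenerate, the crossing typically changes at least of order $n/\sum_{r=0}^n\pi_{p_n}(r)$ times,
provided this quantity tends to infinity.

\medskip
Lastly we state the inequality behind Theorems \ref{thm.main} and \ref{thm.noise}. Put
$\sigma=p(1-p)$. For $u:\Omega\to\RR$, let $u_{i,0}$ and $u_{i,1}$ be $u$ with bit $i$ set to $0$
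and to $1$, and let $\partial_iu=u_{i,1}-u_{i,0}$. A {\em field} is a vector $w=(w_1,\ldots,w_m)$ of
real functions on $\Omega$ such that $w_i$ does not depend on bit $i$. An example is
$\nabla u=(\partial_1u,\ldots,\partial_mu)$. For fields we write
\[
\ip{w}{w'}=\sigma\sum_i\E[w_iw_i'],\qquad
\|w\|_2^2=\ip{w}{w},\qquad
\|w\|_1=\sigma\sum_i\E|w_i|.
\]
Thus $\Inf(u)=2\|\nabla u\|_1$.

\begin{theorem}\label{thm.ES}
Let $v:\Omega\to\RR$ and suppose that $\nabla v=a+b$ for some fields $a$ and $b$. For every
$\lambda>0$ there is $u:\Omega\to\RR$ with
\[
\E[(v-u)^2]+\lambda\,\Inf(u)\le\|b\|_2^2+2\lambda\|a\|_1.
\]
\end{theorem}

Taking $a=0$ and letting $\lambda\to\infty$ gives the Efron--Stein inequality
$\Var(v)\le\|\nabla v\|_2^2$. The point is that $a$ and $b$ need not be gradients. By duality the
theorem is about solving a divergence equation with simultaneous $L^\infty$ and $L^2$ bounds, a type
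of problem introduced by Bourgain and Brezis \cite{BB}. Another nonlinear Poincar\'e inequality on
the cube, for the distance to the increasing functions, was proved by Fei and Ferreira Pinto
\cite{FF}. Our proof repairs one coordinate at a time without harming the others, a scheme used for
monotonicity testing in \cite{GGLRS}.

\section{Proofs of the general results}

Let $\E_iu=(1-p)u_{i,0}+pu_{i,1}$, so that $u=\E_iu+(x_i-p)\partial_iu$. The generator of $X$ is
$L=\sum_i(\E_i-{\rm Id})$, and $-\E[uLv]=\ip{\nabla u}{\nabla v}$. In state $x$, bit $i$ flips at
rate $r_i(x)$, which is $p$ if $x_i=0$ and $1-p$ if $x_i=1$. A field can be viewed as a function on
the edges of the cube. In $\ip{\cdot}{\cdot}$, an edge in direction $i$ then has weight
$\Pro(\omega=x)r_i(x)$, where $x$ is either of its endpoints. We use two truncations,
\[
\psi_\lambda(y)=(-\lambda)\vee(y\wedge\lambda),\qquad
\varphi_\gamma(y)=0\vee\Big(\frac{y-\gamma}{1-2\gamma}\wedge1\Big),
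\]
where $\lambda>0$ and $0<\gamma<1/2$. For $e\in\{0,1\}$ and $y\in\RR$,
\begin{equation}\label{eq.phi}
|e-\varphi_\gamma(y)|\le\frac{(|e-y|-\gamma)_+}{1-2\gamma}\le\frac{(e-y)^2}{4\gamma(1-2\gamma)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.ES}]
Let $J_i(u)=2\lambda\sigma\E|\partial_iu|$, so that $\sum_iJ_i=\lambda\Inf$, and define
\[
T_iu=u-(x_i-p)\,\psi_\lambda(\partial_iu).
\]
We need two properties of these maps.

The first is that
\begin{equation}\label{eq.noharm}
J_j(T_iu)\le J_j(u)\qquad\mbox{for }j\ne i.
\end{equation}
Since $\psi_\lambda$ is nondecreasing and $1$-Lipschitz, for any $u$ and $u'$ we can write
$\psi_\lambda(\partial_iu)-\psi_\lambda(\partial_iu')=\kappa\,\partial_i(u-u')$, where
$\kappa:\Omega\to[0,1]$ does not depend on bit $i$. Then
\[
T_iu-T_iu'=(1-\kappa)(u-u')+\kappa\,\E_i(u-u').
\]
Integrating first over bit $i$ gives $\E|T_iu-T_iu'|\le\E|u-u'|$. As $T_i$ commutes with fixing
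bit $j$, applying this to $u_{j,1}$ and $u_{j,0}$ proves (\ref{eq.noharm}).

The second is that for every $u$,
\begin{equation}\label{eq.step}
\E[(v-T_iu)^2]+J_i(T_iu)\le\E[(v-u)^2]+\sigma\E[b_i^2]+2\lambda\sigma\E|a_i|.
\end{equation}
For real $y$, the number $\psi_\lambda(y)$ is a subgradient of $\lambda|\cdot|$ at the point
$y-\psi_\lambda(y)$. Since $\partial_iT_iu=\partial_iu-\psi_\lambda(\partial_iu)$, every
$u':\Omega\to\RR$ therefore satisfies
\[
J_i(u')-J_i(T_iu)\ge2\sigma\E[\psi_\lambda(\partial_iu)\,\partial_i(u'-T_iu)]
=2\E[(u-T_iu)(u'-T_iu)].
\]
Put $\alpha=v-u$, $\beta=v-u'$ and $\xi=v-T_iu$. The right side is
$2\E[(\xi-\alpha)(\xi-\beta)]$, and
\[
\xi^2-2(\xi-\alpha)(\xi-\beta)=\alpha^2+\beta^2-(\xi-\alpha-\beta)^2.
\]
Hence $\E[\xi^2]+J_i(T_iu)\le\E[\alpha^2]+\E[\beta^2]+J_i(u')$. Choose $u'=v-(x_i-p)b_i$. Then
$\E[\beta^2]=\sigma\E[b_i^2]$ and $\partial_iu'=a_i$, which gives (\ref{eq.step}).

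Now let $u^{(0)}=v$ and $u^{(i)}=T_iu^{(i-1)}$ for $i=1,\ldots,m$. Summing (\ref{eq.step}) gives
\[
\E[(v-u^{(m)})^2]+\sum_iJ_i(u^{(i)})\le\|b\|_2^2+2\lambda\|a\|_1.
\]
By (\ref{eq.noharm}), $J_i(u^{(m)})\le J_i(u^{(i)})$ for each $i$. So $u=u^{(m)}$ is as required.
\end{proof}

We will use Theorem \ref{thm.ES} in the following Boolean form. Its proof uses a level set argument
which is familiar from total variation regularization; see \cite{CE}.

\begin{proposition}\label{prop.round}
Let $f$ be Boolean and $K,\eta>0$. Suppose that there is $v:\Omega\to\RR$ with $\nabla v=a+b$, where
\[
2\|a\|_1\le K,\qquad\E[(f-v)^2]+\|b\|_2^2\le\eta.
\]
Then for every $\theta\in(0,1]$ there is a Boolean function $g$ which respects $f$ and satisfies
$\Inf(g)\le(1+\theta)K$ and $\Pro(f\ne g)\le18\eta/\theta^2$.
\end{proposition}

\begin{proof}
Let $\mu=9\eta/(\theta^2K)$ and $\Phi(u)=\E|f-u|+\mu\Inf(u)$. Define $\gamma$ by
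$(1-2\gamma)^{-1}=1+\theta/2$, and let $u$ be given by Theorem \ref{thm.ES} with
$\lambda=2\gamma\mu$. Then
\[
\tfrac12\E[(f-u)^2]+\lambda\Inf(u)\le\E[(f-v)^2]+\E[(v-u)^2]+\lambda\Inf(u)\le\eta+\lambda K.
\]
By (\ref{eq.phi}) and the fact that $\varphi_\gamma$ is $(1-2\gamma)^{-1}$-Lipschitz,
\[
\Phi(\varphi_\gamma\circ u)\le\frac{1}{1-2\gamma}\Big(\frac{\eta}{2\gamma}+\mu K\Big)
\le\frac{9\eta}{2\theta}+\Big(1+\frac\theta2\Big)\mu K=(1+\theta)\mu K.
\]
Any $u':\Omega\to[0,1]$ satisfies $\Phi(u')=\int_0^1\Phi(\one_{\{u'>t\}})\,dt$. So every minimizer
$g$ of $\Phi$ among Boolean functions has $\Phi(g)\le(1+\theta)\mu K\le18\eta/\theta^2$. This gives
both bounds, and it remains to find a minimizer which respects $f$.

For real numbers,
\begin{equation}\label{eq.sort}
|y_0\wedge y_1-y_0'\wedge y_1'|+|y_0\vee y_1-y_0'\vee y_1'|\le|y_0-y_0'|+|y_1-y_1'|.
\end{equation}
It follows that $\Phi(g\wedge g')+\Phi(g\vee g')\le\Phi(g)+\Phi(g')$, so the maximum of two
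minimizers is a minimizer. Let $g$ be the largest minimizer. A permutation which preserves $f$
preserves $\Phi$, and therefore preserves $g$.

Suppose finally that $f$ is increasing, and fix $i$. With
$\Phi_e(u)=\E|f_{i,e}-u|+\mu\Inf(u)$ for $e=0,1$, we have
\[
\Phi(g)=(1-p)\Phi_0(g_{i,0})+p\,\Phi_1(g_{i,1})+2\mu\sigma\E|g_{i,1}-g_{i,0}|.
\]
Since $f_{i,0}\le f_{i,1}$, (\ref{eq.sort}) gives
\[
\Phi_0(g_{i,0}\wedge g_{i,1})+\Phi_1(g_{i,0}\vee g_{i,1})\le\Phi_0(g_{i,0})+\Phi_1(g_{i,1}).
\]
So we can either replace $g_{i,0}$ by $g_{i,0}\wedge g_{i,1}$, or replace $g_{i,1}$ by
$g_{i,0}\vee g_{i,1}$, without increasing the first two terms of $\Phi(g)$. Unless
$g_{i,0}\le g_{i,1}$, this strictly decreases the third term, contradicting minimality. Hence $g$
is increasing.
\end{proof}

The next lemma turns information about $C(f)$ into a splitting of a gradient. The function $h$ is
small at points from which many changes are likely, and $v$ is $f$ faded to $1/2$ at those points.

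\begin{lemma}\label{lem.weight}
Let $f$ be Boolean and $z\in(0,1]$. There is $h:\Omega\to[0,1]$ such that, with
$a_i=h_{i,0}h_{i,1}\partial_if$ and $0^0=1$,
\begin{equation}\label{eq.weight}
\E[h^2]+\|\nabla h\|_2^2+2z\|a\|_1=\E[h]\ge\E[(1-z)^{C(f)}].
\end{equation}
Moreover, $v=\frac12+(f-\frac12)h^2$ satisfies $\nabla v=a+b$ with $\|b\|_2\le\|\nabla h\|_2$.
\end{lemma}

\begin{proof}
Let $L_z$ be the matrix obtained from $L$ by multiplying the entry $L(x,y)$ by $1-z$ whenever
$f(x)\ne f(y)$. (The same matrix appears in \cite{F2}.) By the backward equation,
$e^{tL_z}\one(x)$ is the expectation, starting from $x$, of $1-z$ raised to the number of changes
of $f$ during $[0,t]$. Put
\[
h=\int_0^\infty e^{-t}e^{tL_z}\one\,dt.
\]
Then $0\le h\le1$ and $h-L_zh=\one$. Multiply this equation by $h$ and take expectations. Since
$-\E[hL_zh]=\|\nabla h\|_2^2+2z\|a\|_1$, we get the equality in (\ref{eq.weight}).

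The operator $L_z$ is self-adjoint in $L^2(\Pro)$. Hence $t\mapsto\E[e^{tL_z}\one]$ is a nonnegative
combination of real exponentials, and is convex. The inequality in (\ref{eq.weight}) is now Jensen's
inequality for an exponential time of mean $1$.

Where $\partial_if=0$, we have $|\partial_iv|=\frac12|h_{i,1}^2-h_{i,0}^2|\le|\partial_ih|$.
Elsewhere,
\[
\partial_iv=\tfrac12(h_{i,0}^2+h_{i,1}^2)\,\partial_if=a_i+\tfrac12(\partial_ih)^2\,\partial_if.
\]
In both cases $|\partial_iv-a_i|\le|\partial_ih|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $f$ is nonconstant, so that $K:=\E[C(f)\wedge M]>0$. Apply Lemma
\ref{lem.weight} with $z=1/M$. Since $|f-v|=\frac12(1-h^2)\le1-h$,
\begin{align*}
\E[(f-v)^2]+\|b\|_2^2+\frac2M\|a\|_1
&\le\E[(1-h)^2]+\|\nabla h\|_2^2+2z\|a\|_1\\
&=1-\E[h]\ \le\ \E[1\wedge zC(f)]\ =\ \frac KM.
\end{align*}
Proposition \ref{prop.round} with $\eta=K/M$ finishes the proof.
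\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.seq}]
(i). Choose $\theta_n\in(0,1]$ tending to $0$ with $\Pro(C_n>k_n)\le\theta_n^4$, and let
$M_n=k_n/\theta_n^3$. Then $\E[C_n\wedge M_n]\le(1+\theta_n)k_n$. Theorem \ref{thm.main} gives
$\Inf(g_n)\le(1+\theta_n)^2k_n$ and $\Pro(f_n\ne g_n)\le36\theta_n$.\\
(ii). By tightness there is $R\ge1$ with $\E[1\wedge(C_n/(Rk_n))]\le\ep/18$ for all $n$. Apply
Theorem \ref{thm.main} with $\theta=1$ and $M=Rk_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.transfer}]
Let $K=\E[C(f)\wedge A]$ and apply Theorem \ref{thm.main} with $\theta=1$ and $M=A$. Then
$g\in{\mathcal F}$ and $\Var(g)\ge\Var(f)-\Pro(f\ne g)$, so
\[
2K\ge\Inf(g)\ge A\,\Var(f)-18K.
\]
Thus $K\ge A\,\Var(f)/20$. Now use $K\le y+A\,\Pro(C(f)\ge y)$ with $y=A\,\Var(f)/40$.
\end{proof}

\section{Proofs for noise sensitivity}

Let $P_t=e^{tL}$, and let $Q_t$ act on fields by $(Q_tw)_i=e^{-t}P_tw_i$. Then
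$\nabla P_t=Q_t\nabla$. Also, $Q_t$ is self-adjoint and does not increase $\max_{i,x}|w_i(x)|$. For
a field $w$, define
\[
\Gamma(w)=\sum_ir_iw_i^2,
\]
so that $\E[\Gamma(w)]=2\|w\|_2^2$. The following bounds are the standard ones of Bakry and \'Emery
\cite{BE}. We include the proof since uniformity in $p$ matters here.

\begin{lemma}\label{lem.BE}
For every field $w$ and $t>0$, we have $\Gamma(Q_tw)\le P_t\Gamma(w)$ pointwise. If
$u:\Omega\to[0,1]$, then $\Gamma(\nabla P_tu)\le1/(4t)$ pointwise.
\end{lemma}

\begin{proof}
The function $r_i$ depends only on bit $i$, and $P_tr_i\ge e^{-t}r_i$. Since $w_i$ does not depend
on that bit,
\[
P_t(r_iw_i^2)=(P_tr_i)(P_tw_i^2)\ge e^{-t}r_i(P_tw_i)^2\ge r_i(Q_tw)_i^2.
\]
This proves the first claim. Using it together with $L(u^2)-2uLu=\Gamma(\nabla u)$, we get
\[
\frac14\ge P_t(u^2)-(P_tu)^2=\int_0^tP_{t'}\Gamma(\nabla P_{t-t'}u)\,dt'\ge t\,\Gamma(\nabla P_tu).
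\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.noise}]
We may assume that $f$ is nonconstant. Write $N_t=N_t(f)$ and put
\[
k=\frac{N_s}{s},\qquad\tau=s^{1/3},\qquad\ep=k\tau=\frac{N_s}{s^{2/3}},\qquad
\gamma=\frac{\theta}{20},\qquad\lambda=\frac{\ep}{\gamma^2k}.
\]
We smooth $f$ for time $s$, round it, and smooth again for the longer time $\tau$. That is, we let
\[
v_0=\varphi_\gamma\circ P_sf,\qquad v=P_\tau v_0.
\]
We will check the hypotheses of Proposition \ref{prop.round} for this $v$.

In terms of the Fourier--Walsh expansion of $f$,
\[
N_t=\E|f-P_tf|=2\sum_S(1-e^{-t|S|})\hat f(S)^2.
\]
So $N_t/t$ is nonincreasing, and $N_s\le N_\tau\le k\tau=\ep$. By (\ref{eq.phi}),
\begin{equation}\label{eq.close}
\E[(f-v)^2]\le\E|f-v|\le N_\tau+\E|f-v_0|\le\ep+\frac{N_s}{1-2\gamma}\le3\ep.
\end{equation}
Since $ye^{-2y}\le1-e^{-y}$ for $y\ge0$, we also have
\begin{equation}\label{eq.energy}
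\|\nabla P_sf\|_2^2=\sum_S|S|e^{-2s|S|}\hat f(S)^2\le\frac k2.
\end{equation}

Let $b_i=\psi_\lambda(\partial_iv)$, $a=\nabla v-b$ and $w=Q_\tau b$. Then $|w_i|\le\lambda$. Both
parts of Lemma \ref{lem.BE} give $\Gamma(w)\le P_\tau\Gamma(\nabla v)\le1/(4\tau)$. As
$a_ib_i=\lambda|a_i|$,
\[
\|b\|_2^2+\lambda\|a\|_1=\ip{b}{\nabla v}=\ip{w}{\nabla v_0}.
\]
We split the last inner product according to whether an edge has an endpoint in
$B=\{\gamma<P_sf<1-\gamma\}$. By Markov's inequality, $\Pro(B)\le N_s/\gamma$.

On an edge with no endpoint in $B$, the value of $|\partial_iv_0|$ is $0$ or $1$, and it is $1$ only
if $|\partial_iP_sf|\ge1-2\gamma$. By (\ref{eq.energy}), these edges contribute at most
$\lambda k/(2(1-2\gamma)^2)$.

For the remaining edges, note that $\Gamma(\nabla v_0)\le(1-2\gamma)^{-2}/(4s)\le1/s$ by Lemma
\ref{lem.BE}. By the Cauchy--Schwarz inequality at each point of $B$, they contribute at most
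\[
\E\Big[\one_B\sum_ir_i|w_i||\partial_iv_0|\Big]
\le\frac{N_s}{\gamma}\cdot\frac{1}{2\sqrt\tau}\cdot\frac1{\sqrt s}=\frac{\ep}{2\gamma}.
\]

Since $\gamma\le1/20$, we have $(1-2\gamma)^{-2}\le1+5\gamma$. Also $\ep/\gamma=\gamma\lambda k$.
Adding the two contributions gives
\[
\|b\|_2^2+\lambda\|a\|_1\le\tfrac12(1+6\gamma)\lambda k.
\]
Together with (\ref{eq.close}) and $\lambda k=\ep/\gamma^2$, this shows that Proposition
\ref{prop.round} applies with $K=(1+6\gamma)k$ and $\eta=\ep/\gamma^2$. Using it with $\theta/2$ in
place of $\theta$, we obtain $g$ with
\[
\Inf(g)\le\Big(1+\frac\theta2\Big)\Big(1+\frac{3\theta}{10}\Big)k\le(1+\theta)k,
\qquad
\Pro(f\ne g)\le\frac{72\cdot400}{\theta^4}\,\ep.
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.test}]
Define $s\in(0,1)$ by $2c_0(3/\theta)^4ks^{1/3}=\ep$. If $\Inf(f)\le k$, then $N_s(f)\le ks$. If
$N_s(f)\le(1+\theta/3)ks$, then Theorem \ref{thm.noise} with $\theta/3$ gives $g$ with
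$\Pro(f\ne g)\le\ep$ and $\Inf(g)\le(1+\theta/3)^2k\le(1+\theta)k$. So it suffices to distinguish
$N_s(f)\le ks$ from $N_s(f)>(1+\theta/3)ks$. By Chebyshev's inequality, this can be done by
evaluating $f$ on $O(1/(\theta^2ks))=O(k^2\ep^{-3}\theta^{-14})$ independent copies of
$(X(0),X(s))$.
\end{proof}

\section{Proof for functions of small revealment}

Throughout this section, $f$ has an algorithm with revealment $\delta$. The identity and the first
bound in the next lemma are the hybrid argument of \cite{OSSS}, written in terms of a field. The
second bound is the additional ingredient that we need.

\begin{lemma}\label{lem.flow}
There is a field $w$ such that $\Cov(f,v)=\ip{w}{\nabla v}$ for all $v:\Omega\to\RR$, and
\[
|w_i|\le\delta\ \mbox{ for all }i,\qquad\|Q_tw\|_2^2\le\frac{\delta}{8t}\ \mbox{ for all }t>0.
\]
\end{lemma}

\begin{proof}
The algorithm is a random choice among finitely many decision trees, each of which computes $f$ and
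never reads a bit twice. For an internal node $\nu$ of one of these trees, let $\pi_\nu$ be the
probability that the tree is chosen and $\nu$ is reached. Let $i(\nu)$ be the bit read at $\nu$,
and let $f_\nu:\Omega\to\{0,1\}$ be $f$ with the bits read before $\nu$ fixed to their observed
values. Put $d_\nu=\partial_{i(\nu)}f_\nu$ and
\[
w_i=\sum_{\nu:\,i(\nu)=i}\pi_\nu d_\nu.
\]
The weights in this sum add up to the probability that bit $i$ is read. Hence $|w_i|\le\delta$.

Fix $\nu$ and let $i=i(\nu)$. The functions $f_{\nu0}$ and $f_{\nu1}$ at the two children of $\nu$
satisfy
\[
f_\nu-(1-p)f_{\nu0}-pf_{\nu1}=(x_i-p)d_\nu.
\]
Multiply by $\pi_\nu$ and sum over $\nu$. The sum telescopes and the functions at the leaves are
constant, so $f-\E[f]=\sum_i(x_i-p)w_i$. This is the covariance identity.

Now let $H(u)=\E[(P_tu)^2]$. We have $H(f_\nu)=H(\E_if_\nu)+e^{-2t}\sigma H(d_\nu)$, whereas
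\[
(1-p)H(f_{\nu0})+pH(f_{\nu1})=H(\E_if_\nu)+\sigma H(d_\nu).
\]
Subtracting and telescoping as before,
\[
(1-e^{-2t})\,\sigma\sum_\nu\pi_\nu H(d_\nu)=\E[f^2]-H(f)\le\Var(f)\le\frac14.
\]
By the Cauchy--Schwarz inequality, $H(w_i)\le\delta\sum_{\nu:\,i(\nu)=i}\pi_\nu H(d_\nu)$. Therefore
\[
\|Q_tw\|_2^2=e^{-2t}\sigma\sum_iH(w_i)\le\frac{\delta}{4(e^{2t}-1)}\le\frac{\delta}{8t}.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.reveal}]
Let $w$ be as in Lemma \ref{lem.flow} and let $t>0$. For any $v$,
\[
\Cov(f,v)=\Cov(f,P_tv)+\E[f(v-P_tv)]=\ip{W}{\nabla v},
\]
where $W=Q_tw+\int_0^t\nabla P_sf\,ds$. Clearly $|W_i|\le\delta+t$. Lemma \ref{lem.BE} gives
$\|\nabla P_sf\|_2^2\le1/(8s)$, so $\|W\|_2\le\sqrt{\delta/t}+\sqrt t$. Hence, whenever
$\nabla v=a+b$,
\begin{equation}\label{eq.mixed}
\Cov(f,v)\le(\delta+t)\|a\|_1+\big(\sqrt{\delta/t}+\sqrt t\,\big)\|b\|_2.
\end{equation}

We may assume that $y:=\delta k\le1$, as the claim is trivial otherwise. Take $h,v,a,b$ from Lemma
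\ref{lem.weight} with $z=1/(2k)$, and let $\rho=\E[h]$. Since $(1-z)^k\ge1/2$, (\ref{eq.weight})
gives
\[
\Pro(C(f)\le k)\le2\rho,\qquad\|a\|_1\le k\rho,\qquad\|b\|_2\le\sqrt\rho.
\]
The functions $f-\E[f]$ and $f-\frac12$ have the same sign, and $|f-\E[f]|\ge\Var(f)$ everywhere.
Therefore
\[
\Cov(f,v)=\tfrac12\E\big[|f-\E[f]|\,h^2\big]\ge\tfrac12\Var(f)\rho^2.
\]
Apply (\ref{eq.mixed}) with $t=\sqrt{\delta/k}$. Then $\sqrt t\le\sqrt{\delta/t}=y^{1/4}$, and so
\[
\tfrac12\Var(f)\rho^2\le(y+\sqrt y\,)\rho+2y^{1/4}\sqrt\rho\le4y^{1/4}\sqrt\rho.
\]
Thus $\rho\le4\,\Var(f)^{-2/3}y^{1/6}$, which proves the theorem.
\end{proof}

\end{document}
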